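\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Rigidity of nonorientable mapping class groups]
{A short proof of rigidity for mapping class groups of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atalan and Szepietowski proved that isomorphisms between mapping class groups of
nonorientable surfaces of genus at least $5$, with any number of punctures, are
induced by diffeomorphisms. We give a short proof of their theorem. The surface is
viewed as a torus with crosscaps and punctures, and the diffeomorphism is read off
from one star-shaped family of Dehn twists. The rest of the group is controlled by
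centralizers, with the help of a reflection of the torus. The argument is the same
for odd and even genus, and it needs neither a presentation nor the rigidity of a
curve complex.
\end{abstract}

\maketitle

\section{Introduction}

We write $N_{g,b}^n$ for the connected nonorientable surface of genus $g$ with $b$
boundary components and $n$ punctures, omitting $b$ or $n$ when it is zero. Its mapping
class group $\Mod(N_{g,b}^n)$ consists of the isotopy classes of diffeomorphisms fixing
the boundary pointwise. These may permute the punctures and reverse local orientations
at them.

Atalan \cite{A} showed that $\mathrm{Out}(\Mod(N_g))$ is cyclic when $g\ge 5$. Atalan and
Szepietowski \cite{AS} then obtained the following theorem. Our purpose is to give it a
simpler proof.

\begin{Theorem}\label{Main}
Let $S_1=N_{g_1}^{n_1}$ and $S_2=N_{g_2}^{n_2}$, where $g_1,g_2\ge 5$ and $n_1,n_2\ge 0$.
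For every isomorphism $\varphi\colon\Mod(S_1)\to\Mod(S_2)$ there is a diffeomorphism
$f\colon S_1\to S_2$ such that $\varphi(h)=fhf^{-1}$ for all $h\in\Mod(S_1)$.
\end{Theorem}

The statement in \cite{AS} also asks that the maximal rank of a free abelian subgroup be
the same in both groups. This is automatic for isomorphic groups and plays no role
here. Taking $S_1=S_2$ gives:

\begin{Corollary}\label{Inner}
If $g\ge 5$ and $n\ge 0$, then all automorphisms of $\Mod(N_g^n)$ are inner.
\end{Corollary}

The model for these results is the work of Ivanov \cite{I} and Ivanov--McCarthy \cite{IM}
on orientable surfaces. Two proofs are known to us in the nonorientable case. The one in
\cite{AS} works with an orientable subsurface of maximal genus. It treats odd and even
genus separately, and it depends on several long relations among twists, on the index of
the twist subgroup, and on computations in the groups of $N_{3,1}$ and $N_{2,2}$. Irmak and
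Paris \cite{IP1} proved a stronger form of Corollary \ref{Inner}, about injections of
finite index subgroups, by means of their rigidity theorem for the complex of two-sided
curves \cite{IP2}. We do not recover that stronger form.

Like \cite{I} and \cite{AS}, we first show that $\varphi$ takes certain Dehn twists to Dehn
twists (Proposition \ref{Twists}), using Ivanov's idea of looking at what commutes with
the centralizer of a twist. Lemmas \ref{Maximal} and \ref{Central}(a) are adapted from
\cite[Section 2]{AS}, and we prove them in full. We then apply $\varphi$ to a configuration
of curves and fill in a neighbourhood of its image, again as in \cite{AS}. The first
simplification is the choice of configuration. Ours lies on a torus and is a star, so it
is determined by a cyclic order and by the positions of the crosscaps. This produces $f$.

It remains to show that an automorphism fixing the twists of the star is the identity.
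The second simplification is that this needs no computation with relations. We apply the
following lemma from \cite{I} three times: to the group of the star, to an abelian group
of twists extended by a reflection, and to the crosscap pushing subgroup of
Szepietowski \cite{Sz2}.

\begin{Lemma}[Ivanov]\label{Ivanov}
Let $F$ be the subgroup of elements fixed by an automorphism $\psi$ of a group $G$. If a
subgroup $H\subseteq F$ has trivial centralizer in $G$, then $F$ contains the normalizer
of $H$.
\end{Lemma}
\begin{proof}
If $h$ normalizes $H$, then $hwh^{-1}=\psi(hwh^{-1})=\psi(h)w\psi(h)^{-1}$ for all $w\in H$.
So $h^{-1}\psi(h)$ centralizes $H$.
\end{proof}

Lemma \ref{Central}(b) shows along the way that $\Mod(N_g^n)$ has trivial centre for
$g\ge5$, as was known from \cite{St}. Hence this group is its own automorphism group.

\section{Preliminaries}

In this section $S=N_g^n$ with $g\ge 5$. The centralizer of an element or subset $Y$ in the
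whole mapping class group is written $C(Y)$, and the stabilizer of the isotopy class of a
curve $\mu$ is written $\Stab(\mu)$.

\subsection{Curves and Dehn twists.}
Curves are simple, closed and disjoint from the punctures, and we often identify them
with their isotopy classes. A curve is \emph{trivial} if it bounds a disc with at most one
puncture or an unpunctured M\"obius band. A \emph{multicurve} is a set of disjoint,
nonisotopic, nontrivial two-sided curves. We write $I(a,b)$ for the geometric intersection
number. The twist $t_a$ about a two-sided curve $a$ depends on an orientation of a
neighbourhood of $a$. It is the identity if $a$ is trivial, and $ht_ah^{-1}=t_{h(a)}^{\pm1}$,
with the sign $+$ when $h$ respects the chosen orientations. We use two standard facts;
see \cite[Section 4]{St} and \cite[Section 2.1]{IP1}.
\begin{itemize}
\item[(T1)] The twists about a multicurve $\{a_1,\dots,a_s\}$ generate a free abelian group of
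rank $s$. An element $h=\prod t_{a_j}^{m_j}$ determines the set $\{a_j : m_j\ne0\}$, and a
curve fixed by $h$ has intersection number $0$ with each curve of this set.
\item[(T2)] Let $a,b$ be nonisotopic nontrivial two-sided curves. Then $t_at_bt_a=t_bt_at_b$ if
and only if $I(a,b)=1$ and both twists are right-handed for one orientation of a regular
neighbourhood of $a\cup b$, the curves being in minimal position.
\end{itemize}
By (T1), an element commuting with a nonzero power of $t_a$ fixes $a$, and nonzero powers of
$t_a$ and $t_b$ commute exactly when $I(a,b)=0$.

Call a two-sided curve \emph{good} if its complement is connected and nonorientable. By the
classification of surfaces, the good curves form one orbit of $\Mod(S)$. A curve with
connected orientable complement is Poincar\'e dual to the first Stiefel--Whitney class
$w_1$, so it meets every two-sided curve an even number of times. Therefore two two-sided
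curves which cross exactly once are both good.

\subsection{Pants and skirts.}
A maximal multicurve cuts $S$ into pairs of pants and skirts \cite[Section 5]{St}. That is,
each piece is a sphere with three holes, where a hole is a boundary component, a puncture
or a crosscap, and at most one hole is a crosscap. We reserve the word \emph{skirt} for
$N_{1,2}$.

\begin{Lemma}\label{Maximal}
If the curves of a maximal multicurve on $S$ all lie in one orbit of $\Mod(S)$, then they are
good.
\end{Lemma}
\begin{proof}
Suppose they are separating. Then some piece has only one boundary curve, so it is a
twice-punctured disc or a once-punctured M\"obius band. Hence every curve of the multicurve
bounds such a piece, and removing these pieces leaves a single piece. Each of its three
holes contributes at most $1$ to the genus, so $g\le 3$, a contradiction.

Suppose they have connected orientable complement. Then they all represent the same
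nonzero class in $H_1(N_g;\Z/2)$, so every piece has an even number of boundary components.
Being orientable, every piece is a once-punctured annulus. This gives $g=2$, again a
contradiction.
\end{proof}

\subsection{Reduction systems.}
We need one consequence of the Nielsen--Thurston theory. For nonorientable surfaces this
theory is developed in \cite{W,Ku}, and the facts recalled in the next proof are
Proposition 2.1, Theorem 2.3 and Lemmas 2.4 and 2.11 of \cite{IP1}.

\begin{Lemma}\label{Reduction}
Suppose that $h\in\Mod(S)$ has infinite order and that $C(h)$ contains $\Z^2$. Then there is a
nontrivial two-sided curve $z$ such that $t_z$ commutes with a finite index subgroup of $C(h)$.
\end{Lemma}
\begin{proof}
The canonical reduction system $\sigma$ of $h$ is a finite, possibly empty, set of disjoint
nontrivial curves. It is preserved by $C(h)$, and a power of $h$ is periodic or
pseudo-Anosov on each component of $S\setminus\sigma$. Any two-sided curve $z\in\sigma$ has the
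required property. Suppose there is none. Then $S\setminus\sigma$ is connected, and $C(h)$
embeds in the group of isotopy classes of its diffeomorphisms, because the kernel of the
cutting homomorphism is generated by twists about two-sided curves of $\sigma$. The image of
$h$ has infinite order, so it is pseudo-Anosov and has virtually cyclic centralizer. This
is a contradiction.
\end{proof}

\subsection{Crosscaps.}\label{Crosscaps}
To \emph{blow up} a point $p$ of a surface is to replace it by the circle $\mu$ of tangent
lines at $p$. A disc around $p$ becomes a crosscap with core $\mu$. A curve through $p$ lifts
to a curve crossing $\mu$ once, and two curves transverse at $p$ lift to curves which no
longer meet there. Diffeomorphisms and isotopies preserving the set of blown up points
also lift. For instance, the half twist of a disc with two marked points lifts to the
\emph{crosscap transposition} $u\in\Mod(N_{2,1})$. The following descriptions of small groups
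are well known; see \cite[Section 7]{Sz1}, \cite[Appendix]{St} and \cite{PS}.
\begin{itemize}
\item[(S1)] The mapping class groups of a once-punctured annulus and of a skirt are generated
by the boundary twists.
\item[(S2)] Up to isotopy, $N_{2,1}$ contains exactly one nonseparating two-sided curve $c$, and
$\Mod(N_{2,1})$ is generated by $t_c$ and $u$.
\end{itemize}

Let $S$ be the blow-up of a punctured surface $\bar S$ at $p$. Lifting maps the group of
mapping classes of $\bar S$ relative to $p$ onto $\Stab(\mu)$, since a diffeomorphism preserving
$\mu$ can be isotoped so that near $\mu$ it is the lift of a linear map. The image $\Pi(\mu)$ of
the point pushing subgroup $\pi_1(\bar S,p)$ is therefore normal in $\Stab(\mu)$. This is the
\emph{crosscap pushing subgroup} of \cite{Sz2}. If curves $d,d'$ bound an oriented annulus in
$\bar S$ containing $p$ and no puncture, then $t_dt_{d'}^{-1}$ is the push along its core, so it
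belongs to $\Pi(\mu)$.

\subsection{Necklaces.}
A \emph{necklace} on $S$ is a sequence $(a;b_1,\dots,b_k)$ of two-sided curves, with indices
taken modulo $k$, such that:
\begin{itemize}
\item[(i)] the $b_j$ are disjoint, and $a$ crosses each of them once, in the cyclic order of the
indices;
\item[(ii)] every component of the complement of a regular neighbourhood $U$ of
$a\cup b_1\cup\dots\cup b_k$ is a once-punctured disc or a M\"obius band.
\end{itemize}
Condition (i) alone implies that $U$ is a torus with $k$ holes, one between each two
consecutive $b_j$. By (ii), the $b_j$ form a multicurve which cuts $S$ into pieces $P_1,\dots,P_k$,
where $P_j$ is a once-punctured annulus or a skirt bounded by $b_{j-1}$ and $b_j$. The
\emph{type} of the necklace is the set $X$ of those $j$ for which $P_j$ is a skirt. We have
$|X|=g-2\ge 3$ and $k=g-2+n$. Since $k\ge3$, a diffeomorphism preserving each $b_j$ preserves each
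$P_j$.

\begin{Lemma}\label{Change}
Let $(a;b_1,\dots,b_k)$ and $(a';b'_1,\dots,b'_k)$ be necklaces of the same type on surfaces $S$
and $S'$, with oriented regular neighbourhoods $U$ and $U'$. Then some diffeomorphism $S\to S'$
takes $a$ to $a'$, each $b_j$ to $b'_j$, and $U$ to $U'$ preserving orientation.
\end{Lemma}
\begin{proof}
Direct $a$ so that it meets $b_1,\dots,b_k$ in this order, and direct each $b_j$ so that it
crosses $a$ positively. Do the same on $S'$. The resulting isomorphism of directed graphs
respects the cyclic order of edges at each vertex, so it extends to an orientation
preserving diffeomorphism $U\to U'$. As the types agree, this extends over the complementary
punctured discs and M\"obius bands.
\end{proof}

Every necklace can thus be identified with the following model (Figure \ref{Fig}), and $S$
carries necklaces of all types with $|X|=g-2$. On the oriented torus
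$T=\mathbb{R}^2/(k\Z\times2\Z)$ mark the points $p_j=(j,0)$ and put
\[a=\{y=1\},\qquad b_j=\{x=j+\tfrac12\}.\]
Blow up $p_j$ to a curve $\mu_j$ if $j\in X$, and make it a puncture otherwise. Twists about curves
of $T$ missing the marked points are taken to be right-handed in $T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.05cm,y=1.05cm,font=\small]
\draw[blue,thick] (1.5,0) circle (0.5);
\node[blue] at (1.15,-0.6) {$c$};
\draw[red,thick] (0.5,0)--(0.75,0) arc (180:0:0.25)--(3.75,0) arc (180:0:0.25)
 --(4.75,0) arc (180:0:0.25)--(5.5,0);
\node[red] at (4,0.5) {$a_{2,3}$};
\draw[blue,thick] (7.6,-1)--(7.6,0.3)--(9.75,0.3)--(9.75,-0.25)--(10.25,-0.25)
 --(10.25,0.5)--(7.6,0.5)--(7.6,1);
\node[blue] at (9,0.72) {$e_{1,4}$};
\foreach \s in {0,6}{
 \begin{scope}[shift={(\s,0)}]
 \draw[thick] (0.5,1)--(5.5,1) (0.5,-1)--(5.5,-1);
 \node[above] at (3,1) {$a$};
 \foreach \p/\q in {0.5/5,1.5/1,2.5/2,3.5/3,4.5/4,5.5/5}
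  {\draw (\p,-1)--(\p,1); \node[below] at (\p,-1) {$b_{\q}$};}
 \foreach \p in {1,2,3}
  {\draw[fill=white] (\p,0) circle (0.12);
   \draw (\p-0.085,-0.085)--(\p+0.085,0.085) (\p-0.085,0.085)--(\p+0.085,-0.085);}
 \foreach \p in {4,5} \fill (\p,0) circle (0.045);
 \end{scope}}
\end{tikzpicture}
\caption{Two copies of the necklace of type $\{1,2,3\}$ on $N_5^2$. Opposite sides of each
rectangle are identified.}\label{Fig}
\end{figure}

We use two further families of curves. For integers $j,l$ with $j+2\le l\le j+k$, let $e_{j,l}$
be obtained from $b_j$ by pushing a finger to the right, above $p_{j+1},\dots,p_{l-1}$ and across
$p_l$. This curve is good, as it meets $a$ once. For $j<s<l$ it meets $b_s$ twice, and the two
bigons they form in $T$ contain $p_s$ and $p_l$. By the bigon criterion,
\begin{equation}\label{Finger}
I(e_{j,l},b_s)=2\ \text{ for } j<s<l,\qquad I(e_{j,l},b_s)=0\ \text{ for } l\le s\le j+k.
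\end{equation}

For distinct $j,l\in X$, let $a_{j,l}$ be the lift of the curve which follows the line $y=0$, passes
through $p_j$ and $p_l$, and avoids every other marked point by a small upper semicircle. It is
two-sided, since it runs through two crosscaps. Cutting $P_s$ along any arc joining its two
boundary curves gives a M\"obius band if $s\in X$ and a once-punctured disc otherwise. Hence
$(a_{j,l};b_1,\dots,b_k)$ is also a necklace of type $X$, and Lemma \ref{Change} gives a
diffeomorphism $v_{j,l}$ of $S$ with
\[v_{j,l}(a)=a_{j,l},\qquad v_{j,l}(b_s)=b_s\ \text{ for all } s.\]
Between $b_{j-1}$ and $b_j$ the curve $a_{j,l}$ passes through one crosscap. So an orientation of the
neighbourhood of the new necklace agrees with that of $T$ along exactly one of these two
curves. Consequently
\begin{equation}\label{Flip}
v_{j,l}\ \text{ commutes with one of } t_{b_{j-1}},\,t_{b_j}\ \text{ and inverts the other.}
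\end{equation}

Finally, put
\[A=\langle t_{b_1},\dots,t_{b_k}\rangle\cong\Z^k,\qquad L=\langle t_a,t_{b_1},\dots,t_{b_k}\rangle.\]

\begin{Lemma}\label{Central}
Let $h\in\Mod(S)$.
\begin{itemize}
\item[(a)] If $h$ commutes with a nonzero power of every $t_{b_j}$, then $h\in A$.
\item[(b)] If $h\in C(L)$, then $h=1$.
\item[(c)] If $h$ commutes with a finite index subgroup of $C(t_{b_k})$, then $h$ is a power of $t_{b_k}$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) A representative of $h$ preserves each $b_j$ and the orientation of its neighbourhood. It
preserves each piece $P_j$, hence both sides of each $b_j$, so it can be isotoped to be the
identity near all the $b_j$. Now apply (S1).

(b) By (a), $h\in A$. Since $h$ fixes $a$, which intersects every $b_j$, (T1) gives $h=1$.

(c) By \eqref{Finger}, the curve $e=e_{0,k}$ intersects every $b_j$ except $b_k$. The group
$C(t_{b_k})$ contains $t_e$ and all the $t_{b_j}$, so $h$ commutes with nonzero powers of these twists.
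Thus $h\in A$ and $h$ fixes $e$. Apply (T1).
\end{proof}

\subsection{Images of Dehn twists.}

\begin{Proposition}\label{Twists}
Let $\varphi\colon\Mod(S_1)\to\Mod(S_2)$ be as in Theorem \ref{Main}. If $b$ is a good curve on $S_1$,
then $\varphi(t_b)$ is a Dehn twist about a good curve on $S_2$.
\end{Proposition}
\begin{proof}
Choose a necklace on $S_1$ with $b_k=b$. Lemma \ref{Reduction} applies to $\varphi(t_b)$ and gives a
nontrivial two-sided curve $z$ such that $\varphi^{-1}(t_z)$ commutes with a finite index subgroup
of $C(t_b)$. By Lemma \ref{Central}(c),
\begin{equation}\label{Root}
t_z=\varphi(t_b^m)\quad\text{for some } m\ne0.
\end{equation}

Each $t_{b_j}$ is conjugate to $t_b^{\pm1}$, so $\varphi(t_{b_j}^m)$ is a twist about a curve $z_j$ in the
orbit of $z$. These $k$ twists generate $\Z^k$, so the $z_j$ form a multicurve. It is maximal.
Indeed, if $d$ is a nontrivial two-sided curve disjoint from it, then $\varphi^{-1}(t_d)\in A$ by
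Lemma \ref{Central}(a). Thus $t_d^m$ is a product of powers of the $t_{z_j}$, and $d$ is isotopic to one
of the $z_j$ by (T1). Lemma \ref{Maximal} now shows that $z$ is good.

We may therefore apply \eqref{Root} to $\varphi^{-1}$ and $z$. It says that
$\varphi^{-1}(t_z^{m'})=t_b^{mm'}$ is a Dehn twist for some $m'\ne0$. By (T1), $mm'=\pm1$, and so
$\varphi(t_b)=t_z^{\pm1}$.
\end{proof}

\subsection{Generators of $\Mod(N_g^n)$.}
Represent $S$ as a sphere with $n$ punctures and $g$ crosscaps, with cores $\nu_1,\dots,\nu_g$.

\begin{Lemma}\label{Gens}
The subgroups $\Stab(\nu_1),\dots,\Stab(\nu_g)$ generate $\Mod(S)$.
\end{Lemma}
\begin{proof}
By Chillingworth's theorem \cite{Ch}, in the form \cite[Theorem 3.1]{Sz3}, the group $\Mod(N_g)$ is
generated by a crosscap slide involving two of the crosscaps, $g-1$ twists about curves
through two of them, and one twist about a curve through four of them. As $g\ge5$, each
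generator is supported away from some $\nu_j$. Place the punctures in a small disc missing
these supports and the crosscaps. By the Birman exact sequence (see \cite{K}), the kernel of
$\Mod(S)\to\Mod(N_g)$ is generated by half twists in this disc and by pushes of one puncture
along loops avoiding the others. Every such loop is a product of loops each meeting at most
one $\nu_j$, and the pushes along these fix the remaining cores.
\end{proof}

\section{Isomorphisms between the groups $\Mod(N_g^n)$}

We now prove Theorem \ref{Main}. Fix the model necklace $(a;b_1,\dots,b_k)$ of type
$X=\{1,\dots,g_1-2\}$ on $S_1$. We first construct the diffeomorphism.

\begin{Lemma}\label{Key}
There is a diffeomorphism $f\colon S_1\to S_2$ such that $\varphi(h)=fhf^{-1}$ for all $h\in L$.
\end{Lemma}
\begin{proof}
By Proposition \ref{Twists} we can write $\varphi(t_a)=t_{a'}$ and $\varphi(t_{b_j})=t_{b'_j}$. Put these
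curves in minimal position. By (T1) and (T2), the $b'_j$ form a multicurve and $a'$ crosses each
of them once. A regular neighbourhood $U'$ of their union is a torus with $k$ holes, and by (T2)
it has an orientation for which all $k+1$ twists are right-handed. By Lemma \ref{Change}, it
suffices to show that $(a';b'_1,\dots,b'_k)$ is a necklace of type $X$.

\emph{The complement.} The twist about a component of $\partial U'$ centralizes $\varphi(L)$, so it
is the identity by Lemma \ref{Central}(b). That component therefore bounds a M\"obius band or a
disc with at most one puncture. This subsurface lies outside $U'$, because it contains no
nontrivial two-sided curve. It is not an unpunctured disc, because no two of the $b'_j$ are
isotopic. Hence the curves form a necklace after some reordering of the $b'_j$.

\emph{The order.} Let $e=e_{j-1,j+2}$, and write $\varphi(t_e)=t_{e'}$ by Proposition \ref{Twists}. By
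\eqref{Finger} and (T1), the curve $e'$ intersects $b'_j$ and $b'_{j+1}$ and can be isotoped off all
the other $b'_s$. Some arc of $e'$ then joins $b'_j$ to $b'_{j+1}$ within one piece, so these two curves
are consecutive along $a'$. This holds for every $j$, so no reordering is needed. Denote the
pieces by $P'_j$ and the type by $X'$.

\emph{The type.} Let $j\in X$ and choose another $l\in X$. The element $\varphi(v_{j,l})$ fixes every
$b'_s$, so it preserves $P'_j$. By \eqref{Flip}, it preserves the local orientation along one
boundary curve of $P'_j$ and reverses it along the other. Thus $P'_j$ is nonorientable, and
$X\subseteq X'$. The same argument for $\varphi^{-1}$ and the necklace on $S_2$ gives $X'\subseteq X$.
\end{proof}

Write $S=N_g^n$ for $S_1$. Let $\psi$ be the automorphism $h\mapsto f^{-1}\varphi(h)f$ of $\Mod(S)$, and let
$F$ be its fixed subgroup. We know that $L\subseteq F$, and we must show that $F=\Mod(S)$.

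Let $E\subseteq\Mod(S)$ consist of the lifts of all diffeomorphisms of $T$, orientation preserving
or not, which permute the blown up points and permute the punctures.

\begin{Lemma}\label{Reflection}
The group $F$ contains $E$ and the twist about $a_{2,3}$.
\end{Lemma}
\begin{proof}
The twists about $a,b_1,\dots,b_k$ generate the pure mapping class group of the marked torus
\cite[Corollary 2.11(i)]{LP}, which is normal in the group of all its mapping classes. So $E$
normalizes $L$, and $E\subseteq F$ by Lemmas \ref{Ivanov} and \ref{Central}(b).

In particular $F$ contains the lift $r$ of the reflection $(x,y)\mapsto(x,-y)$, which inverts every
$t_{b_j}$. Consider the subgroup $D=A\cup Ar$ of $F$. By Lemma \ref{Central}(a), it consists exactly of
the mapping classes which either commute with all the $t_{b_j}$ or invert all of them. Hence $D$ is
normalized by every mapping class fixing each $b_j$, and in particular by $v_{2,3}$. An element of
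$C(D)$ lies in $A$, so it is both fixed and inverted by $r$. As $A$ is torsion free, $C(D)=1$. Lemma
\ref{Ivanov} gives $v_{2,3}\in F$, and $v_{2,3}t_av_{2,3}^{-1}$ is a twist about $a_{2,3}$.
\end{proof}

Remove from $S$ a regular neighbourhood of $a\cup b_2\cup\dots\cup b_k$. The component containing $\mu_1$
and $\mu_2$ is a one-holed Klein bottle $K$. All other components are once-punctured discs or
M\"obius bands.

\begin{Lemma}\label{Klein}
Every mapping class supported in $K$ belongs to $F$.
\end{Lemma}
\begin{proof}
Let $c\subset K$ be the lift of the circle with diameter $p_1p_2$ (Figure \ref{Fig}). It is two-sided
and meets $a_{2,3}$ exactly once, near $p_1$, because the crossing at $p_2$ disappears in the
blow-up. So $c$ is good. The crosscap transposition $u$ of $K$ lies in $E$, and by (S2) it remains to
show that $t_c\in F$.

By Proposition \ref{Twists}, $\psi(t_c)$ is a twist about a good curve. It commutes with the twists
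about $a,b_2,\dots,b_k$, so that curve can be isotoped off their union and must lie in $K$. By (S2),
$\psi(t_c)=t_c^{\pm1}$. By (T2), exactly one of $t_c$ and $t_c^{-1}$ satisfies the braid relation with
$t_{a_{2,3}}$. Since $\psi$ fixes $t_{a_{2,3}}$, the sign is $+$.
\end{proof}

\begin{Lemma}\label{Stabilizer}
The group $F$ contains $\Stab(\mu_1)$.
\end{Lemma}
\begin{proof}
The subgroup $\Pi=\Pi(\mu_1)$ is normal in $\Stab(\mu_1)$. By Lemma \ref{Ivanov}, it is enough to show
that $\Pi\subseteq F$ and $C(\Pi)=1$.

Let $\bar S$ be $S$ with $\mu_1$ blown down to $p_1$. By van Kampen's theorem, $\pi_1(\bar S,p_1)$ is generated
by the loops missing $\mu_2,\dots,\mu_{g-2}$ together with, for each $2\le j\le g-2$, any one loop $\gamma_j$
which crosses $\mu_j$ once and misses the others. Pushes along loops of the first kind lie in $E$.
Choose $\gamma_2$ inside the image of $K$, so that the push along it lies in $F$ by Lemma \ref{Klein}.
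For $j>2$, let $\gamma_j$ be the image of $\gamma_2$ under a diffeomorphism of $T$ which exchanges $p_2$ and
$p_j$ and fixes the other marked points. The pushes along $\gamma_j$ and $\gamma_2$ are then conjugate by an
element of $E$. Thus $\Pi\subseteq F$.

Now let $h\in C(\Pi)$, and let $d$ be one of $a,b_1,\dots,b_k$. Push $d$ across $p_1$ along two arcs in $T$
which leave $d$ on opposite sides, obtaining curves $d^+$ and $d^-$. The curves $d,d^+,d^-$ are
pairwise nonisotopic in $S$: their integral homology classes are $[d]$ and $[d]\pm2[\mu_1]$, where
$[\mu_1]$ has infinite order and $[d]$ is nonzero in $H_1(T)$. By Subsection \ref{Crosscaps}, both
$t_dt_{d^+}^{-1}$ and $t_dt_{d^-}^{-1}$ belong to $\Pi$. By (T1), $h$ preserves the pairs $\{d,d^+\}$ and
$\{d,d^-\}$, so it fixes $d$ and $d^+$. Since it commutes with $t_dt_{d^+}^{-1}$, it then commutes with
$t_d$. Hence $h\in C(L)=1$.
\end{proof}

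\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Stabilizer}, $F$ contains $\Stab(\mu_1)$. It also contains
$\Stab(\mu_2)=u\,\Stab(\mu_1)u^{-1}$, because $u\in E$. The complement of $\mu_1\cup\mu_2$ is nonorientable, as
it contains $\mu_3$. So we can represent $S$ as a sphere with $g$ crosscaps in such a way that
$\nu_1=\mu_1$ and $\nu_2=\mu_2$. For $j>2$, a transposition of the second and $j$-th crosscaps fixes $\nu_1$,
hence lies in $F$, and it conjugates $\Stab(\nu_2)$ to $\Stab(\nu_j)$. Thus $F$ contains every $\Stab(\nu_j)$,
and $F=\Mod(S)$ by Lemma \ref{Gens}. This means that $\varphi(h)=fhf^{-1}$ for all $h\in\Mod(S_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} F. Atalan, \emph{Outer automorphisms of mapping class groups of nonorientable
surfaces}, Internat. J. Algebra Comput. \textbf{20} (2010), 437--456.

\bibitem{AS} F. Atalan and B. Szepietowski, \emph{Automorphisms of the mapping class group of a
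nonorientable surface}, Geom. Dedicata \textbf{189} (2017), 39--57; arXiv:1403.2774.

\bibitem{Ch} D. R. J. Chillingworth, \emph{A finite set of generators for the homeotopy group of a
non-orientable surface}, Proc. Cambridge Philos. Soc. \textbf{65} (1969), 409--430.

\bibitem{IP1} E. Irmak and L. Paris, \emph{Injective homomorphisms of mapping class groups of
non-orientable surfaces}, Geom. Dedicata \textbf{198} (2019), 149--170; arXiv:1708.00218.

\bibitem{IP2} E. Irmak and L. Paris, \emph{Superinjective simplicial maps of the two-sided curve
complexes on nonorientable surfaces}, Fund. Math. \textbf{249} (2020), 211--260.

\bibitem{I} N. V. Ivanov, \emph{Automorphisms of Teichm\"uller modular groups}, in: Topology and
Geometry, Rohlin Seminar, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 199--270.

\bibitem{IM} N. V. Ivanov and J. D. McCarthy, \emph{On injective homomorphisms between Teichm\"uller
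modular groups I}, Invent. Math. \textbf{135} (1999), 425--486.

\bibitem{K} M. Korkmaz, \emph{Mapping class groups of nonorientable surfaces}, Geom. Dedicata
\textbf{89} (2002), 109--133.

\bibitem{Ku} E. Kuno, \emph{Abelian subgroups of the mapping class groups for non-orientable
surfaces}, Osaka J. Math. \textbf{56} (2019), 91--100.

\bibitem{LP} C. Labru\`ere and L. Paris, \emph{Presentations for the punctured mapping class groups
in terms of Artin groups}, Algebr. Geom. Topol. \textbf{1} (2001), 73--114.

\bibitem{PS} L. Paris and B. Szepietowski, \emph{A presentation for the mapping class group of a
nonorientable surface}, Bull. Soc. Math. France \textbf{143} (2015), 503--566.

\bibitem{St} M. Stukow, \emph{Dehn twists on nonorientable surfaces}, Fund. Math. \textbf{189} (2006),
117--147.

\bibitem{Sz1} B. Szepietowski, \emph{A presentation for the mapping class group of a non-orientable
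surface from the action on the complex of curves}, Osaka J. Math. \textbf{45} (2008), 283--326.

\bibitem{Sz2} B. Szepietowski, \emph{Crosscap slides and the level 2 mapping class group of a
nonorientable surface}, Geom. Dedicata \textbf{160} (2012), 169--183.

\bibitem{Sz3} B. Szepietowski, \emph{A finite generating set for the level 2 mapping class group of
a nonorientable surface}, Kodai Math. J. \textbf{36} (2013), 1--14.

\bibitem{W} Y. Wu, \emph{Canonical reducing curves of surface homeomorphism}, Acta Math. Sinica
(N.S.) \textbf{3} (1987), 305--313.

\end{thebibliography}

\end{document}
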